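\documentclass[reprint,onecolumn,amsmath,amssymb,aps]{revtex4-2}
\usepackage[colorlinks]{hyperref}
\newcommand{\Op}{\operatorname{Op}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Geometric potential for a Dirac fermion and for a particle of arbitrary spin on a general hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A free particle on a curved surface should feel no tangential force, and the operator form of this requirement is used to determine its geometric potential. For a Dirac fermion the potential is known to be absent on surfaces of revolution and on the helicoid. We compute the force exactly for every first-order Hamiltonian, and prove that a Dirac fermion has no geometric potential on any hypersurface of any dimension, nor in higher codimension. We then give a necessary and sufficient condition for a potential to exist at arbitrary spin, together with all solutions. For spin $s\geq1$, a nonflat two-dimensional surface admits a potential exactly when it is a steady gradient Ricci soliton. The only complete example is Hamilton's cigar, where a nonzero geometric potential is required. In higher dimensions, the round sphere is the only closed hypersurface that admits any particle other than a Dirac fermion.
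\end{abstract}

\maketitle

\section{Introduction}

Curvature changes the quantum mechanics of a particle that is confined to a surface. A nonrelativistic scalar particle acquires a geometric potential \cite{jk,costa}, and its Cartesian momentum acquires a mean-curvature term \cite{liu11}. Many surface excitations obey first-order equations instead. Examples are the Dirac fermions of graphene and topological insulators, and their lattice analogues with higher pseudospin \cite{lan}. Whether these particles also need a geometric potential is the subject of this paper.

In the enlarged canonical quantization scheme, the potential is fixed by the dynamical quantization condition \cite{lian,liu19}
\begin{equation}
\mathbf n\wedge[\mathbf p,H]-[\mathbf p,H]\wedge\mathbf n=0, \label{dqc}
\end{equation}
which says that the force points along the unit normal $\mathbf n$. For a wave function with several components, $\mathbf p$ is the generally covariant geometric momentum \cite{liu19}
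\begin{equation}
\mathbf p=-i\hbar\left(\mathbf r^\mu D_\mu+\frac{M\mathbf n}{2}\right),\qquad D_\mu=\partial_\mu+i\Omega_\mu . \label{mom}
\end{equation}
Here $M$ is the sum of the principal curvatures and $\Omega_\mu$ is the gauge potential. For the dispersion law $H^2=p^2+m^2$, with the speed of light set to one, Ref.~\cite{liu19} also proposes the velocity condition
\begin{equation}
\mathbf p=\frac{1}{2i\hbar}\{H,[\mathbf x,H]\}, \label{vel}
\end{equation}
where braces denote the anticommutator.

Equation (\ref{dqc}) has been solved for a Dirac fermion case by case. Liu \emph{et al.} treated the two-sphere \cite{liu19}, Yang \emph{et al.} the surfaces of revolution \cite{yang}, and Li and Lai the pseudosphere and the helicoid \cite{lilai}. No curvature-induced potential was found. Nuramatov has recently interpreted this as a cancellation in the square of a reduced Dirac operator \cite{nuramatov}, without studying Eq.~(\ref{dqc}). References \cite{yang,lilai} leave two problems open: general hypersurfaces, and other spins.

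In the present work we treat both. For a Dirac fermion, we show that Eq.~(\ref{dqc}) holds on an arbitrary hypersurface if and only if the potential is covariantly constant. Equations (\ref{dqc}) and (\ref{vel}) together even force the Dirac algebra and the spin connection. For arbitrary spin, we reduce Eq.~(\ref{dqc}) to two equations for the intrinsic geometry, and determine when they are solvable on every two-dimensional surface and on every closed hypersurface. The absence of a geometric potential on all hypersurfaces turns out to characterize spin $1/2$.

Section \ref{force} derives the force law, and Sec.~\ref{dirac} applies it to the Dirac fermion. Section \ref{spin} gives the criterion for arbitrary spin, which is worked out in Sec.~\ref{examples}. Section \ref{conclusion} discusses the results.

\section{Generally covariant geometric momentum and the tangential force}\label{force}

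Let $\mathbf r$ be a smooth immersion of a connected manifold $\Sigma$ of dimension $d\geq2$ into $E^N$. Greek indices refer to coordinates on $\Sigma$, the indices $a,b,c,e,f,m$ to an orthonormal tangent frame $\mathbf e_a$, and $i,j$ to Cartesian axes. The second fundamental form $\mathbf h_{\mu\nu}=\nabla_\mu\mathbf r_\nu$ is normal to $\Sigma$. Its trace is $M\mathbf n$ on a hypersurface, and replaces $M\mathbf n$ in Eq.~(\ref{mom}) in higher codimension. Our curvature conventions are
\begin{equation}
[\nabla_e,\nabla_f]X_a=R_{efab}X_b,\qquad
R_{efab}=\mathbf h_{ea}\cdot\mathbf h_{fb}-\mathbf h_{eb}\cdot\mathbf h_{fa},\qquad
R_{ea}=R_{ecac}. \label{conv}
\end{equation}

To begin with, $D_\mu$ is any unitary connection on a Hermitian vector bundle of finite rank, with curvature $F_{\mu\nu}=[D_\mu,D_\nu]$. On matrix-valued tensors, $\nabla_\mu$ is the Levi-Civita derivative plus $i[\Omega_\mu,\,\cdot\,]$. All coefficients are smooth, and all operator identities are identities on smooth wave functions.

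For a matrix-valued vector field $A^\mu$, put
\begin{equation}
\Op(A^\mu)=A^\mu D_\mu+\tfrac12(\nabla_\mu A^\mu).
\end{equation}
Every first-order operator has a unique expression $\Op(A^\mu)+B$ with $B$ a matrix field. In particular, the momentum and the most general formally self-adjoint first-order Hamiltonian are
\begin{equation}
\mathbf p=-i\hbar\Op(\mathbf r^\mu),\qquad H=-i\hbar\Op(\gamma^\mu)+V, \label{ham}
\end{equation}
with Hermitian $\gamma^\mu$ and $V$. No algebra is imposed on the velocity matrices $\gamma^\mu$. The matrix $V$ is the sum of the mass term and the geometric potential $V_G$.

This notation takes care of the operator ordering, because any scalar function $\phi$ satisfies
\begin{equation}
\tfrac12\{\phi,\Op(A^\mu)+B\}=\Op(\phi A^\mu)+\phi B. \label{module}
\end{equation}
The force $\mathbf f=[\mathbf p,H]/i\hbar$ is of first order, since the leading coefficient of $\mathbf p$ is a scalar. Write $\mathbf f=\Op(\mathbf A^\mu)+\mathbf B$. The components of Eq.~(\ref{dqc}) are $\{n_i,f_j\}-\{n_j,f_i\}=0$. By Eq.~(\ref{module}), they hold exactly when $\mathbf A^\mu$ and $\mathbf B$ are normal to $\Sigma$. An equivalent statement is $\{\Pi_{ij},f_j\}=0$, with $\Pi$ the tangential projector, and this is what we mean by Eq.~(\ref{dqc}) in higher codimension.

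The first-order terms of the commutator give
\begin{equation}
\mathbf A^\mu=i\hbar\left(\mathbf r^\nu\nabla_\nu\gamma^\mu-\gamma^\nu\mathbf h_\nu{}^\mu\right),
\end{equation}
which is normal if and only if $\nabla_\nu\gamma^\mu=0$. Assume this from now on. For an ordinary vector field $X$ we then have
\begin{align}
[\Op(X^\nu),\gamma^\mu D_\mu]
&=X^\nu\gamma^\mu F_{\nu\mu}-\gamma^\mu(\nabla_\mu X^\nu)D_\nu-\tfrac12\gamma^\mu(\nabla_\mu\nabla_\nu X^\nu)\nonumber\\
&=-\Op(\gamma^\mu\nabla_\mu X^\nu)+X^\nu\left(\gamma^\mu F_{\nu\mu}+\tfrac12R_{\nu\mu}\gamma^\mu\right), \label{comm}
\end{align}
where the second line uses $[\nabla_\nu,\nabla_\mu]X^\nu=R_{\mu\nu}X^\nu$. Moreover,
\begin{equation}
0=[\nabla_\nu,\nabla_\mu]\gamma^\mu=[F_{\nu\mu},\gamma^\mu]-R_{\nu\mu}\gamma^\mu ,
\end{equation}
so the last bracket in Eq.~(\ref{comm}) equals $\frac12\{\gamma^\mu,F_{\nu\mu}\}$. Taking for $X^\nu$ the Cartesian components of $\mathbf r^\nu$, we obtain the exact force law
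\begin{equation}
\mathbf f=-i\hbar\Op(\gamma^\nu\mathbf h_\nu{}^\mu)+\mathbf r^\nu\left(\frac{i\hbar}{2}\{\gamma^\mu,F_{\nu\mu}\}-\nabla_\nu V\right). \label{law}
\end{equation}
The first term is the centripetal force and has a normal coefficient. The second term is tangential. This proves the following.

\begin{theorem}\label{t1}
The operators (\ref{ham}) satisfy Eq.~(\ref{dqc}) if and only if
\begin{equation}
\nabla_\nu\gamma^\mu=0,\qquad \nabla_\nu V=\frac{i\hbar}{2}\{\gamma^\mu,F_{\nu\mu}\}. \label{master}
\end{equation}
\end{theorem}

We next specify what is meant by a particle of arbitrary spin. Its wave function takes values in a finite-dimensional unitary representation of $\mathrm{Spin}(d)$, possibly reducible, with Hermitian generators $J_{ab}=-J_{ba}$. Its velocity matrices $\gamma_a$ are constant and form a vector operator, and its gauge potential is the spin connection:
\begin{equation}
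[J_{ab},\gamma_c]=i(\delta_{ac}\gamma_b-\delta_{bc}\gamma_a),\qquad
\Omega_\mu=\tfrac12(\mathbf e_a\cdot\partial_\mu\mathbf e_b)J_{ab}. \label{particle}
\end{equation}
For such particles $\Sigma$ is assumed to carry a spin structure, as every orientable hypersurface does. Equation (\ref{particle}) gives $\nabla\gamma=0$ and $F_{ec}=\frac i2R_{ecab}J_{ab}$. Hence Eq.~(\ref{dqc}) is equivalent to the single equation
\begin{equation}
\nabla_eV=-\frac\hbar4R_{ecab}T_{cab},\qquad T_{cab}=\{\gamma_c,J_{ab}\}. \label{pap}
\end{equation}
The right-hand side is the operator form of the Mathisson--Papapetrou spin-curvature force \cite{mp}. A geometric potential has to cancel this force.

Two solutions of Eq.~(\ref{pap}) differ by a covariantly constant Hermitian matrix $V_0$. Suppose that $\Sigma$ is a hypersurface with a point where none of the principal curvatures $\kappa_a$ vanishes. In a principal frame at that point, $F_{ab}=i\kappa_a\kappa_bJ_{ab}$ (no sum). Since $[F_{ab},V_0]=0$, the value of $V_0$ there commutes with all $J_{ab}$. Such a matrix is independent of the frame and defines a covariantly constant field, which agrees with $V_0$ at one point and therefore everywhere. Thus
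\begin{equation}
\nabla V_0=0\quad\Longleftrightarrow\quad V_0\text{ is constant and }[V_0,J_{ab}]=0\text{ for all }a,b. \label{const}
\end{equation}
This applies to every surface in $E^3$ whose Gaussian curvature $K$ is not identically zero. It also applies to every closed (compact, boundaryless) hypersurface, because the second fundamental form is definite at a point farthest from the origin.

\section{A Dirac fermion on an arbitrary hypersurface}\label{dirac}

For a Dirac fermion, $\{\gamma_a,\gamma_b\}=2\delta_{ab}$ and $J_{ab}=[\gamma_a,\gamma_b]/4i$. Then $T_{cab}=-i\gamma_c\gamma_a\gamma_b$ when the indices are distinct, and $T_{cab}=0$ otherwise. So $T$ is totally antisymmetric, and $R_{ecab}T_{cab}=0$ by the first Bianchi identity. This is the cancellation familiar from the proof of the Lichnerowicz formula \cite{lm}. Equations (\ref{pap}) and (\ref{const}) now give the general result sought in Refs.~\cite{yang,lilai}.

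\begin{theorem}\label{t2}
For a Dirac fermion of any mass, in any dimension and codimension, Eq.~(\ref{dqc}) holds if and only if $\nabla V=0$. In particular, it always holds with $V_G=0$. For a two-component fermion on any connected orientable surface in $E^3$ with $K\not\equiv0$, the solutions are exactly
\begin{equation}
V=C_1I+C_2\sigma_z,\qquad C_1,C_2\in\mathbb R .
\end{equation}
\end{theorem}

The constant $C_1$ sets the zero of energy and $C_2$ is the mass. If $K\equiv0$, any Hermitian matrix that is constant in a parallel frame is a local solution. Its $\sigma_x$ and $\sigma_y$ parts form a constant vector potential.

The constants cannot hide a local dependence on the curvature. Suppose that $V_G$ is assigned to all hypersurfaces, consistently with Eq.~(\ref{dqc}), by a rule that depends only on the shape near each point and gives zero on hyperplanes. Near any point a hypersurface is the graph of a function. Multiplying this function by a cutoff joins it to a hyperplane. On the resulting hypersurface $V_G$ is covariantly constant and vanishes somewhere, so it vanishes everywhere. The rule is therefore $V_G=0$.

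There is also a converse. Return to the general operators (\ref{ham}), with $\gamma^\mu$, $\Omega_\mu$ and $V$ all unknown, and impose Eq.~(\ref{vel}) as well as Eq.~(\ref{dqc}). From $[\mathbf x,H]=i\hbar\gamma^\mu\mathbf r_\mu$ and $\nabla\gamma=0$ we find
\begin{equation}
\frac{1}{2i\hbar}\{H,[\mathbf x,H]\}
=-\frac{i\hbar}{2}\{\gamma^\mu,\gamma^\nu\}\left(\mathbf r_\mu D_\nu+\tfrac12\mathbf h_{\mu\nu}\right)+\tfrac12\{V,\gamma^\mu\}\mathbf r_\mu .
\end{equation}
This equals $\mathbf p$ exactly when $\{\gamma^\mu,\gamma^\nu\}=2g^{\mu\nu}$ and $\{V,\gamma^\mu\}=0$. The $\gamma_a$ are thus Dirac matrices, and they are constant in a suitable local unitary basis.

The equation $\nabla\gamma=0$ then says that $\Omega_\mu$ is the spin connection plus a gauge field that commutes with every $\gamma_a$. Let $G_{ec}$ be the curvature of this extra field. The spin connection drops out of Eq.~(\ref{master}) as before, leaving $\nabla_eV=i\hbar\gamma_cG_{ec}$. Taking the anticommutator with $\gamma_a$ gives $G_{ea}=0$, and hence $\nabla V=0$. The steps are reversible.

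\begin{theorem}\label{t3}
The operators (\ref{ham}) satisfy both Eqs.~(\ref{dqc}) and (\ref{vel}) if and only if the $\gamma_a$ are Dirac matrices, $\Omega_\mu$ is locally the spin connection plus a flat gauge field commuting with them, and $V$ is a covariantly constant mass matrix, $\{V,\gamma_a\}=0$.
\end{theorem}

\section{Geometric potential for a particle of arbitrary spin}\label{spin}

Theorem \ref{t3} shows that Eq.~(\ref{vel}) selects the Dirac algebra even in flat space. For a general particle (\ref{particle}) we therefore impose only Eq.~(\ref{dqc}), which is the condition used to compute the potential in Refs.~\cite{liu19,yang,lilai}.

Let $\mathcal H$ be the space of real tensors with
\begin{equation}
L_{cab}=-L_{cba},\qquad L_{cab}+L_{abc}+L_{bca}=0,\qquad L_{cac}=0 .
\end{equation}
We use Cartan's decomposition $\mathbb R^d\otimes\Lambda^2=\Lambda^3\oplus\mathbb R^d\oplus\mathcal H$, known from the theory of torsion \cite{agricola}. The space $\mathcal H$ is zero for $d=2$. It is irreducible under $SO(d)$ for $d=3$ and $d\geq5$. For $d=4$ it is the sum of the representations $(\frac32,\frac12)$ and $(\frac12,\frac32)$ of $SU(2)\times SU(2)$. In every dimension, the irreducible summands of $\mathbb R^d\oplus\mathcal H$ are pairwise inequivalent.

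Accordingly, we write
\begin{equation}
T_{cab}=T_{[cab]}+\frac{U_a\delta_{cb}-U_b\delta_{ca}}{d-1}+W_{cab},\qquad U_a=T_{cac}=i[\gamma_a,\mathcal C], \label{UW}
\end{equation}
where $W$ has the symmetries of $\mathcal H$ and $\mathcal C=\frac12J_{ab}J_{ab}$ is the Casimir operator. The last equality follows from Eq.~(\ref{particle}). We also need the projective curvature tensor
\begin{equation}
P_{ecab}=R_{ecab}-\frac{R_{ea}\delta_{cb}-R_{eb}\delta_{ca}}{d-1},
\end{equation}
which lies in $\mathcal H$ for each fixed $e$. Define a linear map from $\mathbb R^d\oplus\mathcal H$ to Hermitian matrices by
\begin{equation}
\Phi(\eta,L)=-\frac{\hbar}{2(d-1)}\eta_aU_a-\frac\hbar4L_{cab}W_{cab}.
\end{equation}
The Bianchi identity removes $T_{[cab]}$, so Eq.~(\ref{pap}) becomes $\nabla_eV=\Phi(R_{e\,\cdot},P_{e\,\cdots})$.

The map $\Phi$ commutes with rotations, and hence with $\nabla$. Since the summands of its domain are inequivalent, its kernel is a sum of some of them. Thus $\Phi$ is injective on the sum of the others. These are $\mathbb R^d$, if $U\neq0$, and the summands of $\mathcal H$ in which $W$ has a nonzero component. Let $\pi_W$ be the orthogonal projector onto the latter. For $d\neq4$ it is simply the identity if $W\neq0$, and zero if $W=0$.

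Any $V$ can now be written uniquely as $\Phi(\eta,L)+V_0$, with $(\eta,L)$ orthogonal to the kernel of $\Phi$ and $V_0$ orthogonal to its image in the trace inner product. This splitting is preserved by $\nabla$. Comparing components proves the following.

\begin{theorem}\label{t4}
For a particle of arbitrary spin, in any dimension and codimension, a potential satisfying Eq.~(\ref{dqc}) exists if and only if there are real tensor fields $\eta$ and $L\in\pi_W\mathcal H$ on $\Sigma$ such that
\begin{align}
\nabla_e\eta_a&=R_{ea} &&\text{if }U\neq0, \label{soliton}\\
\nabla_eL_{cab}&=(\pi_WP_e)_{cab} &&\text{if }W\neq0. \label{hook}
\end{align}
The potentials are then exactly $V=\Phi(\eta,L)+V_0$ with $\nabla V_0=0$.
\end{theorem}

In Eq.~(\ref{soliton}) the form $\eta$ is closed, so locally $\eta=-d\varphi$ and $R_{ab}+\nabla_a\nabla_b\varphi=0$. This is the equation of a steady gradient Ricci soliton \cite{hamilton}. We recall two standard consequences. Commuting derivatives in Eq.~(\ref{soliton}) and using the contracted Bianchi identity gives the first equation below, and its divergence gives the second:
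\begin{equation}
\nabla_aR=-2R_{ab}\eta_b,\qquad \nabla^2R+\eta_a\nabla_aR=-2R_{ab}R_{ab}. \label{ident}
\end{equation}
Here $R$ is the scalar curvature.

It remains to identify the particles with $U=W=0$, for which there is no condition on $\Sigma$. In this case $T$ is totally antisymmetric, so $\gamma_1$ anticommutes with every $J_{1b}$. It commutes with the other generators. Hence $Q=\gamma_1^2$ is rotation invariant, and $(u_a\gamma_a)^2=Q$ for every unit vector $u$. It follows that $\{\gamma_a,\gamma_b\}=2\delta_{ab}Q$ and that $Q$ commutes with all $\gamma_a$ and $J_{ab}$.

On the kernel of $Q$ the $\gamma_a$ vanish. On an eigenspace with $Q=v^2>0$, Eq.~(\ref{particle}) gives $i\gamma_b=[J_{ab},\gamma_a]=-2\gamma_aJ_{ab}$ for $a\neq b$ (no sum), so $J_{ab}=\gamma_a\gamma_b/2iv^2$. Therefore \emph{$U=W=0$ exactly when the particle is a direct sum of Dirac fermions with constant speeds and of components that do not propagate}. We say that such a particle is of Dirac type.

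\section{A higher-spin particle on a two-dimensional surface and on a closed hypersurface}\label{examples}

We first take a surface in $E^3$ with $K\not\equiv0$, and a particle that is not of Dirac type. Since $\mathcal H=0$, this means that $U_a=\epsilon_{ab}\{\gamma_b,J_{12}\}$ is nonzero. An example is the spin-$s$ Hamiltonian with $\gamma_1=S_x$, $\gamma_2=S_y$ and $J_{12}=S_z$, for any $s\geq1$.

Equation (\ref{soliton}) reads $\nabla_a\eta_b=K\delta_{ab}$, and Eq.~(\ref{ident}) gives $\nabla_aK=-K\eta_a$. This is a linear homogeneous equation for $K$ along every path, so $K$ has no zeros and $\eta_a=-\nabla_a\ln|K|$. A potential therefore exists if and only if $K$ has no zeros and
\begin{equation}
\nabla_\mu\nabla_\nu\ln|K|+Kg_{\mu\nu}=0. \label{crit}
\end{equation}

The complete solutions of this equation are known \cite{hamilton,bm}, and we recall why. Along a unit-speed geodesic, the tangential component $y$ of $\eta$ obeys $y'=K$ and $K'=-Ky$. Hence $y'=k-y^2/2$ for a constant $k$. The only nonconstant solutions that exist for all times have $k>0$ and $K=k\cosh^{-2}[\sqrt{k/2}\,(t-t_0)]$. So $-\ln K$ is convex and tends to infinity along every geodesic. Its sublevel sets contain no ray and are thus compact, and it has a minimum at some point $o$.

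Put $K(o)=2/\alpha^2$. At arc length $u$ along any geodesic from $o$ we have $K=2\alpha^{-2}\cosh^{-2}(u/\alpha)$. Solving the Jacobi equation gives the metric in geodesic polar coordinates,
\begin{equation}
ds^2=du^2+\alpha^2\tanh^2(u/\alpha)\,dv^2. \label{cigar}
\end{equation}
The exponential map is a local isometry from this complete metric, hence a covering. It has one sheet, because $K=2/\alpha^2$ only at $u=0$. The metric (\ref{cigar}) is Hamilton's cigar, also known as Witten's Euclidean black hole \cite{witten}. It satisfies Eq.~(\ref{crit}), with $\eta=(2/\alpha)\tanh(u/\alpha)\,du$.

\begin{theorem}\label{t5}
Let the particle not be of Dirac type, and let $\Sigma$ be a connected orientable surface in $E^3$ with $K\not\equiv0$. Equation (\ref{dqc}) can be satisfied if and only if $K$ has no zeros and obeys Eq.~(\ref{crit}). Up to a constant matrix commuting with $J_{12}$, the potential is then
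\begin{equation}
V_G=\frac\hbar2\,\epsilon_{ab}\,(\nabla_a\ln|K|)\,\{\gamma_b,J_{12}\}. \label{vg}
\end{equation}
It is never covariantly constant. If $\Sigma$ is complete, a potential exists exactly when $\Sigma$ is isometric to a cigar.
\end{theorem}

The cigar is realized in $E^3$ by the smooth surface of revolution
\begin{equation}
\mathbf r(u,v)=\left(\alpha\tanh\frac u\alpha\cos v,\ \alpha\tanh\frac u\alpha\sin v,\ \int_0^u\sqrt{1-\cosh^{-4}(t/\alpha)}\,dt\right).
\end{equation}
In the frame along $\partial_u$ and $\partial_v$ we have $D_u=\partial_u$ and $D_v=\partial_v-iS_z\cosh^{-2}(u/\alpha)$, and Eq.~(\ref{vg}) becomes
\begin{equation}
V_G=-\frac\hbar\alpha\tanh\frac u\alpha\,\{S_y,S_z\}.
\end{equation}
Direct differentiation gives $\nabla_1V_G=-\frac\hbar2K\{S_y,S_z\}$ and $\nabla_2V_G=\frac\hbar2K\{S_x,S_z\}$, as Eq.~(\ref{pap}) requires. This potential vanishes for $s=1/2$ and is nonzero for every $s\geq1$. By contrast, no potential works for $s\geq1$ on the sphere or the pseudosphere, where $K$ is a nonzero constant, or on the helicoid, which is complete with $K<0$.

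We now take a closed hypersurface of dimension $d\geq3$. Let $\mathcal O$ be the nonempty open set on which the second fundamental form is definite. If Eq.~(\ref{soliton}) held, the strong maximum principle applied to Eq.~(\ref{ident}) would make $R$ constant, and then $R_{ab}=0$. This is false on $\mathcal O$. Hence no potential exists when $U\neq0$.

Suppose that $U=0$ and $W\neq0$. Then $\pi_W$ is the identity, which needs proof only for $d=4$. There $[\gamma_a,\mathcal C]=0$ allows $\gamma_a$ to connect only multiplets $(j,j+\frac12)$ and $(j+\frac12,j)$. Blocks with $j=0$ carry only vector operators and do not contribute to $W$, so some block with $j\geq\frac12$ is nonzero. The highest-weight components of the two halves of $W$ are nonzero multiples of $\gamma_{++}J^{(1)}_+$ and $\gamma_{++}J^{(2)}_+$. Here $J^{(1)}_+$ and $J^{(2)}_+$ are the raising operators of the two $SU(2)$ factors, and $\gamma_{++}$ is the highest-weight component of $\gamma$. By the Wigner--Eckart theorem, both products are nonzero on the lowest-weight state of $(j,j+\frac12)$ in that block.

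We must therefore solve $\nabla_eL_{cab}=P_{ecab}$ with $L\in\mathcal H$. Commuting two derivatives of $L$ and using the second Bianchi identity gives
\begin{equation}
Z_{ef|cab}\equiv\nabla_cR_{efab}+R_{efcm}L_{mab}+R_{efam}L_{cmb}+R_{efbm}L_{cam}
=\delta_{ca}Y_{efb}-\delta_{cb}Y_{efa},
\end{equation}
where $Y_{efa}=(\nabla_eR_{fa}-\nabla_fR_{ea})/(d-1)$. Fix a point of $\mathcal O$ and a principal frame there, and choose the normal so that all $\kappa_a>0$. Write $\mathbf h_{ab}=h_{ab}\mathbf n$. By the Codazzi equation, $h_{abc}=\nabla_ah_{bc}$ is totally symmetric.

Let $1,2,3$ label any three distinct principal directions, and put $w=L_{113}-L_{223}$. The tensor $Y$ drops out of the three relations
\begin{equation}
Z_{12|113}=Z_{12|223},\qquad Z_{12|213}=0,\qquad Z_{13|221}=Z_{13|331}.
\end{equation}
With the Gauss equation in (\ref{conv}), they read
\begin{align}
(\kappa_1+\kappa_2)h_{123}&=-2\kappa_1\kappa_2(L_{123}+L_{213}), \label{z1}\\
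h_{223}&=\kappa_2w, \label{z2}\\
\kappa_1h_{333}&=\kappa_1h_{223}-\kappa_3h_{113}+\kappa_1\kappa_3w. \label{z3}
\end{align}

Divide Eq.~(\ref{z1}) by $\kappa_1\kappa_2$ and sum over cyclic permutations of $1,2,3$. The terms in $L$ cancel, leaving $(\kappa_1^{-1}+\kappa_2^{-1}+\kappa_3^{-1})h_{123}=0$. So $h_{123}=0$, and $L$ is totally antisymmetric on distinct indices. Its cyclic sum is zero, so these components vanish.

Exchanging $1$ and $2$ reverses the sign of $w$, and turns Eq.~(\ref{z2}) into $h_{113}=-\kappa_1w$. Equation (\ref{z3}) then gives $h_{333}=(\kappa_2+2\kappa_3)w$, and the same exchange gives $h_{333}=-(\kappa_1+2\kappa_3)w$. Hence
\begin{equation}
(\kappa_1+\kappa_2+4\kappa_3)\,w=0,
\end{equation}
and $w=0$. The components $L_{aa3}$ (no sum) are thus equal for all $a\neq3$, and they vanish because $L$ is traceless.

We have shown that $L=0$ on $\mathcal O$, and so $P=0$ there. The equations $P_{1212}=P_{1313}=0$ give $\kappa_1\kappa_2=\kappa_1\kappa_3$, so every point of $\mathcal O$ is umbilic. By the Codazzi equation, the common principal curvature is a nonzero constant on each component of $\mathcal O$. Such a component is then closed as well as open, and $\Sigma$ is a round sphere. Conversely, $P=0$ on a sphere, so Eq.~(\ref{pap}) reduces to $\nabla V=0$ when $U=0$. Together with Eqs.~(\ref{const}) and (\ref{UW}), and with Theorem \ref{t5} for $d=2$, this completes the classification.

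\begin{theorem}\label{t6}
On a closed connected orientable hypersurface of dimension $d\geq2$, a particle of arbitrary spin admits a potential satisfying Eq.~(\ref{dqc}) if and only if
\begin{enumerate}
\item[(i)] it is of Dirac type, or
\item[(ii)] $d\geq3$, the hypersurface is a round sphere, and $[\gamma_a,\mathcal C]=0$.
\end{enumerate}
In both cases the potentials are exactly the constant Hermitian matrices that commute with all $J_{ab}$.
\end{theorem}

Case (ii) does occur. For $d=3$, take $\gamma_a=S_a$ and $J_{ab}=\epsilon_{abc}S_c$ with $s\geq1$; for $s=1$ this is the curl operator of Maxwell's equations. The Casimir operator is a scalar, and the particle is not of Dirac type. It satisfies Eq.~(\ref{dqc}) on round three-spheres and on no other closed orientable hypersurface of $E^4$.

\section{Conclusions and Discussions}\label{conclusion}

The force law (\ref{law}) turns the dynamical quantization condition into a first-order equation for the potential, without any parametrization of the surface. It shows that a Dirac fermion has no geometric potential in any dimension or codimension, which contains the results of Refs.~\cite{liu19,yang,lilai} on the potential as special cases. Li and Lai suggested that conformal flatness might explain their examples. It is not needed: the spin-curvature force vanishes by the Bianchi identity.

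For every other spin the condition restricts the geometry. In two dimensions it singles out the steady Ricci solitons, and on the nonflat ones it requires the potential (\ref{vg}). Where no potential exists, the Hamiltonian is still well defined. The particle then feels a tangential force that no potential can remove, and Eq.~(\ref{dqc}) has to be replaced by Eq.~(\ref{law}).

These results concern first-order Hamiltonians in the enlarged canonical quantization scheme. Thin-layer confinement is a different prescription, about which we make no claim. For higher spin on noncompact hypersurfaces with $d\geq3$, and in higher codimension, Theorem \ref{t4} remains an exact criterion, but we have not listed the geometries that satisfy it.

\end{document}
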